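\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm,geometry,hyperref}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\hs}[1]{\lVert #1\rVert_{\mathrm{HS}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\P}{\mathbf{P}}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\poly}{P_{n,d}^{\mu}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
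\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{\textbf{The shape of the phase transition for the volume\\ of log-concave random polytopes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Consider the convex hull of $n$ independent points drawn from a log-concave distribution with compact support $K\subset\R^d$. We prove that, for every $n$, its symmetric difference with the floating body at level $d/n$ has expected volume at most $C\vol_d(K)/\sqrt d$, with an absolute constant $C$. This identifies the location and the shape of the phase transition for the volume, which Bonnet, Kabluchko and Turchi had found for beta distributions. For uniform distributions on convex bodies, the possible limit shapes are exactly the non-degenerate log-concave distribution functions, and the width of the transition in $\log n$ has order between $\sqrt d$ and $d$. We also show that the intersection of a cube with a suitable ellipsoid has no sharp threshold.

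\bigskip
\noindent\textbf{Keywords}. Cram\'er transform, floating body, half-space depth, log-concave measure, phase transition, random polytopes.

\noindent\textbf{MSC 2020}. Primary 52A23; Secondary 52A22, 60D05.
\end{abstract}

\section{Introduction}
Let $\mu$ be a compactly supported probability measure on $\R^d$, and suppose that the convex hull $K$ of its support has interior points. Write $\poly$ for the convex hull of $n$ independent points with law $\mu$. The expected normalized volume
\[
\V_\mu(n)\coloneqq\frac{\E\vol_d(\poly)}{\vol_d(K)}
\]
increases from $0$ to $1$ with $n$. For measures $\mu=\mu(d)$ in growing dimension, Bonnet, Kabluchko and Turchi \cite{BKT} formulated two problems:
\begin{itemize}
\item[(Q1)] to locate the values of $n$ at which this increase takes place;
\item[(Q2)] to describe the shape of $\V_\mu$ at those values.
\end{itemize}

The first problem was solved for the cube by Dyer, F\"uredi and McDiarmid \cite{DFM}, for a class of product measures in \cite{GG}, for the sphere in \cite{Piv} and for beta distributions in \cite{BCGTT}. In all these cases there is a \emph{sharp threshold}, that is, a sequence $t_d$ such that $\V_\mu(e^{(1-\epsilon)t_d})\to0$ and $\V_\mu(e^{(1+\epsilon)t_d})\to1$ for every $\epsilon>0$. The main theorem of \cite{BKT} solves the second problem for the beta distribution with parameter $\beta=\beta(d)\ge-1$: for every $x>0$,
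\begin{equation}\label{eq:BKT}
\V_\mu(n)\to e^{-x}\qquad\text{if}\qquad n=\Bigl(\frac{d}{2x+o(1)}\Bigr)^{d/2+\beta}.
\end{equation}
Its proof rests on an exact integral formula which is special to that family.

Later work has turned to general log-concave measures. Bounds on the location of the transition were given in \cite{CTV}. Brazitikos, Giannopoulos and Pafis \cite{BGP} proposed to establish a sharp threshold in general by showing that the variance of the Cram\'er transform is small compared with the square of its mean. Pafis \cite{Paf} proved that for uniform distributions on convex bodies this variance is $O(d^2)$, and deduced a sharp threshold whenever the mean is much larger than $d$.

In fixed dimension, $1-\V_\mu(n)$ is comparable to the normalized volume of the complement of a floating body. For uniform distributions this is the theorem of B\'ar\'any and Larman \cite{BL}, and a version for the missing measure of log-concave samples was obtained recently in \cite{GP,Paf2}. The constants in these results depend on $d$, so they do not address (Q2).

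Our main result is that, for every log-concave $\mu$ with compact support and every $n$,
\[
\E\vol_d\bigl(\poly\triangle K_{[d/n]}\bigr)\le\frac{C}{\sqrt d}\,\vol_d(K).
\]
Here $K_{[\delta]}$ is what remains of $K$ after removing all half-spaces of measure less than $\delta$. Thus both (Q1) and (Q2) are answered by the volume of one deterministic convex set. We use this to determine all shapes that a transition can have, and the extreme orders of its width. We also show that a sharp threshold may fail for convex bodies, so that the assumption on the mean in \cite{Paf} cannot be dropped. For beta distributions we recover \eqref{eq:BKT} in its whole range, with convergence in $L^1$ and with the optimal rate.

There are two new ingredients. Hayakawa, Lyons and Oberhauser \cite{HLO} showed that the number of samples needed to capture a point of half-space depth $q$ lies between $1/(2q)$ and $(3d+1)/q$. We prove that for log-concave measures it always has order $d/q$. Secondly, we prove that the logarithm of the depth of a uniform point of $K$ is spread over a range of order at least $\sqrt d$.

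Section \ref{sec:prelim} fixes the notation and lists the results that we quote. Our theorems are stated in Section \ref{sec:result} and proved in Section \ref{sec:proofs}. Beta polytopes are treated in the appendix.

\section{Notation and preliminaries}\label{sec:prelim}
Throughout, $d\ge2$, and $c,C$ are positive absolute constants which may change from line to line. We write $\B^d$ for the Euclidean unit ball, $\kappa_d$ for its volume, $\hs{\cdot}$ for the Hilbert--Schmidt norm and $L^\circ$ for the polar of $L$. A non-integer number of points is always rounded up. Log-concave measures are probability measures with a log-concave density. Such a measure is isotropic if it has mean $0$ and covariance $\Id$. We refer to \cite{BGVV} for background.

The \emph{half-space depth} and the \emph{floating bodies} of $\mu$ are
\[
q(x)=q_\mu(x)\coloneqq\inf\{\mu(H):H\ni x\text{ a closed half-space}\},\qquad K_{[\delta]}\coloneqq\{q\ge\delta\}.
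\]
We denote by $U$ a uniform random point of $K$, independent of the sample, and put
\[
G_\mu(t)\coloneqq\P(-\log q(U)\le t)=\vol_d(K_{[e^{-t}]})/\vol_d(K).
\]
For every probability measure $\mu$ and every $x$,
\begin{equation}\label{eq:HLO}
\P(x\in\poly)\le nq(x),\qquad\text{and}\qquad \P(x\notin\poly)\le2^{-d}\ \text{ if }\ nq(x)\ge3d.
\end{equation}
The first inequality is a union bound, and the second is proved in \cite[Section 3]{HLO}.

Let $\mu$ be log-concave with support $K$. Put $\Lambda(\theta)\coloneqq\log\int e^{\ip\theta y}\mu(\mathrm dy)$. The \emph{Cram\'er transform} $\Lambda^*(x)\coloneqq\sup_\theta\{\ip\theta x-\Lambda(\theta)\}$ is smooth in $\operatorname{int}K$, its sublevel sets are compact subsets of $\operatorname{int}K$, and $\nabla\Lambda^*$ is the inverse of $\nabla\Lambda$; see \cite[Proposition 2.3 and Lemma 4.1]{GP}. For $x\in\operatorname{int}K$ we set
\[
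\theta\coloneqq\nabla\Lambda^*(x),\qquad \Sigma\coloneqq\nabla^2\Lambda(\theta),\qquad v\coloneqq\ip{\Sigma\theta}{\theta},
\]
and regard these as functions of $x$. The tilted measure $\mu_x(\mathrm dy)\coloneqq e^{\ip\theta y-\Lambda(\theta)}\mu(\mathrm dy)$ is log-concave, with mean $x$ and covariance $\Sigma$. Markov's inequality gives $\Lambda^*\le-\log q$. A two-sided estimate is due to Giannopoulos and Pafis \cite[Theorem 1.3]{GP}.

\begin{theorem}\label{thm:GP}
For every log-concave $\mu$ and every $x$ in the interior of its support,
\[
c\,\frac{e^{-\Lambda^*(x)}}{\sqrt{1+v(x)}}\le q(x)\le C\,\frac{e^{-\Lambda^*(x)}}{\sqrt{1+v(x)}}.
\]
\end{theorem}

We also rely on two deep dimension-free inequalities. The first is the slicing theorem of Klartag and Lehec \cite{KL}. The second is due to Letwin \cite[Theorem 1.2]{Let}. With another absolute constant it also follows from the solution of the Kannan--Lov\'asz--Simonovits conjecture, see \cite{BKL}.

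\begin{theorem}\label{thm:deep}
Let $\xi$ be a log-concave random vector in $\R^m$.
\begin{itemize}
\item[(a)] The density of $\xi$ is at most $C^m(\det\Cov\xi)^{-1/2}$.
\item[(b)] If $\xi$ is isotropic, then $\Var\ip{A\xi}{\xi}\le8\hs{A}^2$ for every symmetric matrix $A$.
\end{itemize}
\end{theorem}

Finally, we use three standard facts. An isotropic log-concave density on $\R^2$ is at most $Ce^{-c|s|-c|u|}$ at $(s,u)$. A half-space containing the mean of a log-concave measure has measure at least $1/e$ (Gr\"unbaum's inequality). If $Y$ has a log-concave density $\rho$ on $\R$, then $\Var\log\rho(Y)\le1$, see \cite{FMW}.

\section{The main result and related corollaries}\label{sec:result}

\begin{theorem}\label{thm:main}
Let $\mu$ be a log-concave measure on $\R^d$ with compact support $K$. For all $n\ge1$ and $\delta>0$,
\[
\frac{\E\vol_d\bigl(\poly\triangle K_{[\delta]}\bigr)}{\vol_d(K)}\le C\,\frac{1+\lvert\log(n\delta/d)\rvert}{\sqrt d}.
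\]
In particular,
\[
\sup_{n\ge1}\,\biggl|\V_\mu(n)-\frac{\vol_d(K_{[d/n]})}{\vol_d(K)}\biggr|\le\frac C{\sqrt d}.
\]
\end{theorem}

\begin{remark}\label{rem:sharp}
The order $1/\sqrt d$ in the first inequality is optimal, even within the range $\lvert\log(n\delta/d)\rvert\le2$. We verify this for the cube after \eqref{eq:cube}. Some assumption on $\mu$ is also needed. If $\mu$ is uniform on the vertices of a simplex and $n=d^2$, then $K_{[d/n]}$ has volume zero while $\V_\mu(n)\to1$.
\end{remark}

Theorem \ref{thm:main} follows from the next two statements. The first does not require compact support. Together with \eqref{eq:HLO}, it determines up to an absolute factor how many samples are needed to capture any given point.

\begin{theorem}\label{thm:absorb}
There is an absolute constant $c_0>0$ such that, for every log-concave $\mu$ on $\R^d$ and every $x\in\R^d$,
\[
\P(x\in\poly)\le C/d\qquad\text{whenever}\qquad nq(x)\le c_0d.
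\]
\end{theorem}

\begin{theorem}\label{thm:anti}
For every log-concave $\mu$ on $\R^d$ with compact support, and all $t\in\R$ and $h\ge0$,
\[
\P\bigl(t\le-\log q(U)\le t+h\bigr)\le C(1+h)/\sqrt d.
\]
\end{theorem}

We turn to the consequences. Let $F$ be a non-degenerate distribution function. A sequence $\mu=\mu(d)$ has a transition of \emph{shape} $F$ and \emph{width} $b_d>0$ if there are $a_d\in\R$ such that
\[
\lim_{d\to\infty}\V_\mu\bigl(e^{a_d+ub_d}\bigr)=F(u)
\]
at every continuity point $u$ of $F$. By \eqref{eq:BKT}, the uniform distribution on the ball has the Gumbel shape $\exp(-e^{-u})$ and width $d/2$. The cube has Gaussian shape and width of order $\sqrt d$, see \eqref{eq:cube}. These two orders of the width are the extreme ones.

\begin{corollary}\label{cor:shapes}
\leavevmode
\begin{itemize}
\item[(a)] Suppose that a sequence of compactly supported log-concave measures has a transition of shape $F$ and width $b_d$. Then the function $F$ is log-concave and $\liminf b_d/\sqrt d>0$. If the measures are uniform on convex bodies, then also $\limsup b_d/d<\infty$.
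\item[(b)] Conversely, let $F$ be a non-degenerate log-concave distribution function, and let $b_d/\sqrt d\to\infty$ and $b_d/d\to0$. Then there are centrally symmetric convex bodies whose uniform distributions have a transition of shape $F$ and width $b_d$.
\end{itemize}
\end{corollary}

The width can also be as large as the location of the transition. Let $\alpha>0$ be the constant such that the cube has its sharp threshold at $\log n=\alpha d$, see \cite{DFM} and \eqref{eq:cube}.

\begin{corollary}\label{cor:nosharp}
Let $\mu=\mu(d)$ be the uniform distribution on
\[
\Bigl\{x\in[-1,1]^d:\ \frac{x_1^2+\dots+x_{d-1}^2}{d-1}+\frac23x_d^2\le1\Bigr\}.
\]
For every $u>\alpha$, the limit of $\V_\mu(e^{ud})$ exists and lies in $(0,1)$. Hence there is no sharp threshold. Moreover, $\Var\Lambda^*(U)/(\E\Lambda^*(U))^2$ stays bounded away from zero.
\end{corollary}

As in \cite{BKT}, there are consequences for the intrinsic volumes $V_k$ and for the number of vertices $f_0$. Let $\pi_E$ be the orthogonal projection onto a $k$-dimensional subspace $E$, and let $\mu_E$ be the image of $\mu$ under $\pi_E$. Normalize the invariant measure $\mathrm dE$ so that Kubota's formula reads $V_k(L)=\int\vol_k(\pi_EL)\de E$.

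\begin{corollary}\label{cor:other}
In the setting of Theorem \ref{thm:main}, for $1\le k\le d$,
\[
\E\Bigl|V_k(\poly)-\int\vol_k(\{q_{\mu_E}\ge k/n\})\de E\Bigr|\le\frac{C}{\sqrt k}\,V_k(K).
\]
If $\mu$ is uniform on $K$ and $n\ge2$, then
\[
\biggl|\frac{\E f_0(\poly)}n-\frac{\vol_d(K\setminus K_{[d/n]})}{\vol_d(K)}\biggr|\le\frac C{\sqrt d}.
\]
\end{corollary}

Finally, let $P^\beta_{n,d}$ be generated by the beta distribution. This has density proportional to $(1-\norm x^2)^\beta$ on $\B^d$ if $\beta>-1$, and is uniform on the sphere if $\beta=-1$. It is log-concave only for $\beta\ge0$. However, its depth is explicit, and the same comparison with a floating body works for all $\beta$.

\begin{proposition}\label{prop:beta}
For all $d\ge3$, $\beta\ge-1$ and integers $n\ge1$,
\[
\E\biggl|\frac{\vol_d(P^\beta_{n,d})}{\kappa_d}-\exp\Bigl(-\frac d2\,n^{-2/(d+2\beta)}\Bigr)\biggr|\le C\,\frac{\log d}d.
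\]
For each fixed $\beta$, the supremum over $n$ of the left-hand side has exact order $(\log d)/d$.
\end{proposition}

\begin{remark}
We do not determine which shapes occur at the two extreme orders of the width. Nor do we decide whether a particular constant $a$ in the level $\delta=ad/n$ makes the error in Theorem \ref{thm:main} of smaller order.
\end{remark}

\section{Proofs}\label{sec:proofs}
By enlarging $C$, we may assume in Theorems \ref{thm:absorb} and \ref{thm:anti} that $d$ exceeds an absolute constant.

We begin with Theorem \ref{thm:anti}. As in Malliavin's approach to densities, we integrate by parts along a vector field. Ours is a multiple of the generator of the dilations of $\theta$; rays in $\theta$ also appear in \cite{GP}. The point is that the divergence of this field is much smaller in $L^2$ than pointwise bounds suggest.

\begin{proof}[Proof of Theorem \ref{thm:anti}]
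On $\operatorname{int}K$ define the smooth vector field
\[
W\coloneqq\frac{\Sigma\theta}{d+v}.
\]

\emph{Step 1: the Jacobian matrix.} Fix $x$ and let $Y$ have law $\mu_x$. Put
\[
\xi\coloneqq\Sigma^{-1/2}(Y-x),\qquad\eta\coloneqq\Sigma^{1/2}\theta,\qquad A\coloneqq\E\bigl[\ip\eta\xi\,\xi\xi^T\bigr].
\]
Then $\xi$ is isotropic and log-concave, and $\norm\eta^2=v$. By Theorem \ref{thm:deep}(b),
\[
\hs A^2=\Cov\bigl(\ip\eta\xi,\ip{A\xi}\xi\bigr)\le\sqrt{8v}\,\hs A,\qquad\text{so}\qquad\hs A\le3\sqrt v.
\]
The third derivatives of $\Lambda$ at $\theta$ are the third central moments of $\mu_x$, and the Jacobian matrix of $x\mapsto\theta$ is $\Sigma^{-1}$. Differentiating in $x$ therefore gives
\[
D(\Sigma\theta)=\Sigma^{1/2}(\Id+A)\Sigma^{-1/2},\qquad\nabla v=\Sigma^{-1/2}(2\,\Id+A)\eta.
\]
Hence $DW=\Sigma^{1/2}B\Sigma^{-1/2}$, where
\[
B\coloneqq\frac{\Id+A}{d+v}-\frac{\eta\eta^T(2\,\Id+A)}{(d+v)^2},\qquad \hs B\le\frac{\sqrt d+2+6\sqrt v}{d+v}\le\frac6{\sqrt d}.
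\]

\emph{Step 2: the divergence.} Let $\chi\colon\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $r>0$, the field $W_r\coloneqq\chi(\Lambda^*/r)W$ has compact support in $\operatorname{int}K$. We have $DW_r=\Sigma^{1/2}B_r\Sigma^{-1/2}$, where
\[
B_r=\chi(\Lambda^*/r)B+\frac{\chi'(\Lambda^*/r)}{r}\,\frac{\eta\eta^T}{d+v},\qquad\hs{B_r}\le\frac6{\sqrt d}+\frac Cr.
\]
Two integrations by parts show that
\[
\int_K(\dv W_r)^2=\int_K\tr\bigl((DW_r)^2\bigr)=\int_K\tr(B_r^2)\le\int_K\hs{B_r}^2.
\]
Letting $r\to\infty$, Fatou's lemma yields
\begin{equation}\label{eq:div}
\E\bigl[(\dv W(U))^2\bigr]\le36/d.
\end{equation}
At points where $v\le d/100$ we have, for $d\ge25$,
\[
\dv W=\tr B\ge\frac{d-3\sqrt{dv}-2-3\sqrt v}{d+v}\ge\frac12.
\]
Thus \eqref{eq:div} also implies
\begin{equation}\label{eq:v}
\P(v(U)\le d/100)\le144/d.
\end{equation}

\emph{Step 3: integration by parts.} Put $g\coloneqq\Lambda^*+\frac12\log(d+v)$. Then
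\[
\ip{\nabla g}W=\frac v{d+v}+\frac{2v+\ip{A\eta}\eta}{2(d+v)^2}\ge\frac v{d+v}\Bigl(1-\frac{3\sqrt v}{2(d+v)}\Bigr)\ge\frac v{2(d+v)}.
\]
Choose a smooth non-increasing $\phi\colon\R\to[0,h+1]$ which vanishes for large arguments and has $\phi'=-1$ on $[t,t+h]$. Since $g\ge\Lambda^*$, the field $\phi(g)W$ has compact support in $\operatorname{int}K$, so its divergence integrates to zero. Evaluating all functions at $U$ and using \eqref{eq:div}, we get
\[
\frac1{202}\,\P\Bigl(t\le g\le t+h,\ v>\frac d{100}\Bigr)\le\E\bigl[-\phi'(g)\ip{\nabla g}W\bigr]=\E\bigl[\phi(g)\dv W\bigr]\le\frac{6(h+1)}{\sqrt d}.
\]
By Theorem \ref{thm:GP}, $|g+\log q|\le C$ on $\{v>d/100\}$. Applying the last estimate to the interval $[t-C,t+h+C]$ and adding \eqref{eq:v} completes the proof.
\end{proof}

For Theorem \ref{thm:absorb} we need a lower bound on the volume of an intersection of random slabs. It is in the spirit of Gluskin's estimate \cite{Glu}, but only uses one-dimensional marginals.

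\begin{lemma}\label{lem:slabs}
Let $Z_1,\dots,Z_n$ be i.i.d.\ random vectors in $\R^m$, let $r>0$, and put
\[
L\coloneqq\{w\in r\B^m:|\ip w{Z_i}|\le1\text{ for all }i\},\qquad b\coloneqq\sup_{\norm w\le r}\E\bigl[|\ip w{Z_1}|\,\one(|\ip w{Z_1}|>1)\bigr].
\]
Then $\E[r^m\kappa_m/\vol_m(L)]\le e^{4nb}$.
\end{lemma}

\begin{proof}
Let $w$ be uniform in an origin-symmetric convex body contained in $r\B^m$, and fix $z\in\R^m$. Put $T\coloneqq|\ip wz|$, $p\coloneqq\P(T\le1)$ and $\gamma\coloneqq\E[T\one(T>1)]$. If $\gamma\le1/2$, then $p\ge1-\gamma\ge1/(1+2\gamma)$. If $\gamma>1/2$, then $\P(T\le2\gamma)\ge1/2$ by Markov's inequality. The density of $\ip wz$ is even and log-concave, so that of $T$ is non-increasing, and hence $p\ge1/(4\gamma)$. In both cases $1/p\le1+4\gamma$.

Now add the slabs one at a time. By Fubini's theorem, conditionally on the previous slabs, each new one multiplies the reciprocal of the volume by a factor with mean at most $1+4b$.
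\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:absorb}]
Write $q=q(x)$. If $x$ is not in the interior of the support, then $q=0$ and \eqref{eq:HLO} applies. Otherwise, after an affine transformation, we may assume that $x=0$, that $\mu_x$ is isotropic and that $\theta=\sqrt v\,e_1$. Then
\[
\mu(\mathrm dy)=e^{-\Lambda^*(0)-\sqrt v\,y_1}\mu_x(\mathrm dy).
\]
Put $m\coloneqq d-1$ and write the sample points as $X_i=(S_i/\sqrt{1+v},Y_i)\in\R\times\R^m$. Fix a unit vector $w\in\R^m$. We apply the bound on planar isotropic densities to a marginal of $\mu_x$, and then Theorem \ref{thm:GP}. This shows that the density of $(S_i,\ip w{Y_i})$ at $(s,u)$ is at most
\begin{equation}\label{eq:dens}
\frac{Ce^{-\Lambda^*(0)}}{\sqrt{1+v}}\exp\Bigl(-\frac{\sqrt v\,s+c_1|s|}{\sqrt{1+v}}-c_1|u|\Bigr)\le Cq\,e^{-c_1|u|}\times\begin{cases}e^{-c_1s},&s\ge0,\\ e^{|s|},&s<0,\end{cases}
\end{equation}
with an absolute constant $c_1\in(0,1)$. Let $I\coloneqq\{i:S_i\ge-1\}$. We shall choose an absolute constant $\epsilon\in(0,1/2)$, and then $c_0$ small in terms of $\epsilon$. The constants $c,C$ in the next three steps depend on neither.

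\emph{Step 1: the points with index outside $I$.} Apply Lemma \ref{lem:slabs} with $r=c_1/4$, where $Z_i\coloneqq Y_i/|S_i|$ if $S_i<-1$ and $Z_i\coloneqq0$ otherwise. By \eqref{eq:dens},
\[
b\le Cq\int_1^\infty e^s\int_{s/r}^\infty ue^{-c_1u}\de u\de s\le Cq.
\]
So $4nb\le d$ if $c_0$ is small. By Markov's inequality, $\vol_m(L)\ge e^{-2d}r^m\kappa_m$ with probability at least $1-e^{-d}$. In that case the Blaschke--Santal\'o inequality gives
\begin{equation}\label{eq:polar}
\vol_m(L^\circ)\le e^{2d}r^{-m}\kappa_m\le(C/\sqrt d)^m.
\end{equation}
Note that $L^\circ$ is convex and contains $\B^m$ and all the points $\pm Z_i$.

\emph{Step 2: the points with index in $I$.} Consider the i.i.d.\ variables
\[
T_i\coloneqq\one(S_i\ge-1)\bigl(1+S_i^2+\norm{Y_i}^2/d\bigr).
\]
From \eqref{eq:dens} and $\norm y^4\le m\sum_jy_j^4$ we get $\E T_i\le\E T_i^2\le Cq$. If $c_0$ is small, then both the mean and the variance of $\sum_iT_i$ are at most $\epsilon^2d/2$. By Chebyshev's inequality, with probability at least $1-2/(\epsilon^2d)$,
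\begin{equation}\label{eq:good}
|I|\le\epsilon^2d,\qquad\sum_{i\in I}S_i^2\le\epsilon^2d,\qquad\sum_{i\in I}\norm{Y_i}^2\le\epsilon^2d^2.
\end{equation}

\emph{Step 3: a small-ball estimate.} Condition on $I$ and on $(X_i)_{i\notin I}$. This determines $L$, and we suppose that \eqref{eq:polar} holds. It remains to bound the conditional probability of the event $\mathcal E$ that $0\in\poly$ and \eqref{eq:good} holds. We may assume that $k\coloneqq|I|$ satisfies $1\le k\le\epsilon^2d$, since otherwise $\mathcal E$ is impossible. For $\lambda\in\R^I$ let $\Gamma\lambda\coloneqq\sum_{i\in I}\lambda_iY_i$, and put
\[
\Omega\coloneqq\bigl\{\lambda\in\R^I:\ 1/2\le\norm\lambda\le2,\ \ \Gamma\lambda\in3\epsilon\sqrt d\,L^\circ\bigr\}.
\]

Conditionally, the vectors $Y_i$, $i\in I$, are independent and log-concave. Since $\P(S_1\ge-1)\ge q$, the bound \eqref{eq:dens} shows that their one-dimensional marginals have densities at most $C$, and hence variances at least $c$. For fixed $\lambda$ with $\norm\lambda\ge1/2$, the vector $\Gamma\lambda$ is therefore log-concave with covariance at least $c\,\Id$. By Theorem \ref{thm:deep}(a) its density is at most $C^m$. In view of \eqref{eq:polar}, the conditional mean of $\vol_k(\Omega)$ is at most $2^k\kappa_k(C\epsilon)^m$.

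On $\mathcal E$ there are $\lambda_1,\dots,\lambda_n\ge0$, not all zero, with $\sum_i\lambda_iX_i=0$. As $S_i<0$ for $i\notin I$, the vector $\lambda\coloneqq(\lambda_i)_{i\in I}$ is non-zero, and we rescale so that $\norm\lambda=1$. Then
\[
\sum_{i\notin I}\lambda_i|S_i|=\sum_{i\in I}\lambda_iS_i\le\epsilon\sqrt d,\qquad\text{so}\qquad\Gamma\lambda=-\sum_{i\notin I}\lambda_i|S_i|Z_i\in\epsilon\sqrt d\,L^\circ.
\]
We now perturb $\lambda$ at random. As with the random rounding in \cite{Liv}, this only requires a bound on $\hs\Gamma$. If $\zeta$ is uniform in $\sqrt{k/d}\,\B^k$, then the mean of $\norm{\Gamma\zeta}^2$ is at most $\hs\Gamma^2/d\le\epsilon^2d$. So at least half of these $\zeta$ satisfy $\norm{\Gamma\zeta}\le2\epsilon\sqrt d$, and for them $\lambda+\zeta\in\Omega$. Thus $\vol_k(\Omega)\ge\frac12(k/d)^{k/2}\kappa_k$ on $\mathcal E$.

By Markov's inequality, the conditional probability of $\mathcal E$ is at most
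\[
2^{k+1}(d/k)^{k/2}(C\epsilon)^m\le2^{d+1}e^d(C\epsilon)^{d-1}\le e^{-d},
\]
provided that $\epsilon$ is a small enough absolute constant. Altogether, $\P(0\in\poly)\le2e^{-d}+2/(\epsilon^2d)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have to bound $\P(U\in\poly\triangle K_{[\delta]})$, and we may assume $c_0\le1$. A point with $q(x)\ge\max\{\delta,3d/n\}$ lies in the symmetric difference with probability at most $2^{-d}$, by \eqref{eq:HLO}. A point with $q(x)<\min\{\delta,c_0d/n\}$ lies in it with probability at most $C/d$, by Theorem \ref{thm:absorb}. For all other points, $-\log q(x)$ belongs to an interval of length at most $\lvert\log(n\delta/d)\rvert+\log(3/c_0)$. Theorem \ref{thm:anti} bounds the probability that $U$ is such a point.
\end{proof}

Taking $n=\lceil e^t\rceil$ and $\delta=e^{-t}$ for $t\ge0$, we obtain
\begin{equation}\label{eq:VG}
\sup_{t\in\R}\,\bigl|\V_\mu(e^t)-G_\mu(t)\bigr|\le C\,\frac{\log d}{\sqrt d},
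\end{equation}
because both terms vanish for $t<0$. So a transition has shape $F$ and width $b_d$ if and only if $(-\log q(U)-a_d)/b_d$ converges in distribution to $F$ for some $a_d$.

\medskip
Our examples are obtained by removing a negligible part of the volume of a cube. We first introduce some one-dimensional quantities. For $|u|<1$ and $\lambda\ge0$ let
\[
J_\lambda(u)\coloneqq\sup_{\tau\in\R}\Bigl\{\tau u-\log\Bigl(\frac12\int_{-1}^1e^{\tau s-\lambda s^2}\de s\Bigr)\Bigr\},\qquad j(\lambda)\coloneqq\frac12\int_{-1}^1J_\lambda(u)\de u.
\]
Jensen's inequality on the interval with centre $u$ and radius $1-|u|$ gives $0\le J_\lambda(u)\le\lambda-\log(1-|u|)$. In particular $J_\lambda$ is square integrable.

For the uniform distribution on $[-1,1]^d$ we have $\Lambda^*(x)=\sum_iJ_0(x_i)$ and $v=\sum_i(1-\theta_i^2/\sinh^2\theta_i)\le d$. Let $\alpha\coloneqq j(0)$, and let $s_0^2>0$ be the variance of $J_0$ under the uniform distribution on $[-1,1]$. By the central limit theorem and Theorem \ref{thm:GP}, both
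\begin{equation}\label{eq:cube}
\frac{\Lambda^*(U)-\alpha d}{s_0\sqrt d}\qquad\text{and}\qquad\frac{-\log q(U)-\alpha d}{s_0\sqrt d}
\end{equation}
converge in distribution to a standard Gaussian variable. In particular, for large $d$ there is $t>0$ with $G_\mu(t+1)-G_\mu(t)\ge c/\sqrt d$. Take $n=\lceil de^t\rceil$. By the triangle inequality, the left-hand side of the first inequality in Theorem \ref{thm:main} is at least $c/(2\sqrt d)$ for $\delta=e^{-t}$ or for $\delta=e^{-t-1}$. This proves the optimality asserted in Remark \ref{rem:sharp}.

The supremum defining $J_\lambda(u)$ is attained at the unique $\tau=\tau(u,\lambda)$ for which the probability density $\rho_{u,\lambda}(s)\propto e^{\tau s-\lambda s^2}$ on $[-1,1]$ has mean $u$. If $Y$ has this density, then
\[
\partial_\lambda J_\lambda(u)=\E Y^2=u^2+\Var Y,\qquad\partial^2_\lambda J_\lambda(u)=\frac{\Cov(Y,Y^2)^2}{\Var Y}-\Var(Y^2)<0.
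\]
Moreover $\Var Y\le1/(2\lambda)$ by the Brascamp--Lieb inequality. Hence $j'$ is continuous and decreases strictly from $j'(0)<1$ to $1/3$. For $\sigma>1/3$ put
\[
R(\sigma)\coloneqq\max_{\lambda\ge0}\{j(\lambda)-\lambda\sigma\}.
\]
The maximizer $\lambda_\sigma$ solves $j'(\lambda_\sigma)=\sigma$ if $\sigma<j'(0)$, and is $0$ otherwise. We have $R'(\sigma)=-\lambda_\sigma$. So $R$ decreases strictly on $(1/3,j'(0)]$ and equals $\alpha$ from there on. The choice $\tau=2\lambda u$ shows that $J_\lambda(u)\ge\lambda u^2+\frac12\log\lambda$. Taking $\lambda=1/(\sigma-1/3)$, we see that $R(\sigma)\to\infty$ as $\sigma\downarrow1/3$.

\begin{lemma}\label{lem:example}
Fix $m\ge1$ and a continuous concave function $\sigma$ on $[-1,1]^m$ which exceeds $1/3$ on $(-1,1)^m$. Let $\mu$ be uniform on the convex body
\[
L_k\coloneqq\{(y,z)\in[-1,1]^k\times[-1,1]^m:\norm y^2\le k\sigma(z)\}.
\]
As $k\to\infty$, both $\Lambda^*(U)/k$ and $-\log q(U)/k$ converge in distribution to $R(\sigma(\zeta))$, where $\zeta$ is uniform in $[-1,1]^m$.
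\end{lemma}

\begin{proof}
Let $y_1,y_2,\dots$ be independent and uniform in $[-1,1]$, and write $y=(y_1,\dots,y_k)$. Since $\norm y^2/k\to1/3$ almost surely, we have $\vol_{k+m}(L_k)/2^{k+m}\to1$. So we may replace $U$ by $(y,\zeta)$, with $\zeta$ independent of $y$. As $\Lambda^*\le-\log q$, it suffices to prove for each fixed $z\in(-1,1)^m$ that, almost surely,
\begin{equation}\label{eq:two}
\liminf_{k\to\infty}\frac{\Lambda^*(y,z)}k\ge R(\sigma(z))\ge\limsup_{k\to\infty}\frac{-\log q(y,z)}k.
\end{equation}

For the first inequality let $\lambda=\lambda_{\sigma(z)}$ and $\tau_i=\tau(y_i,\lambda)$. Choose an affine function $\ell\ge\sigma$ with $\ell(z)=\sigma(z)$. On $L_k$, the affine function $\Theta(y',z')\coloneqq\sum_i\tau_iy_i'-\lambda k\ell(z')$ is at most $\sum_i(\tau_iy_i'-\lambda(y_i')^2)$. Hence
\[
\Lambda^*(y,z)\ge\Theta(y,z)-\log\int e^\Theta\de\mu\ge\sum_{i=1}^kJ_\lambda(y_i)-\lambda k\sigma(z)-\log\frac{2^{k+m}}{\vol_{k+m}(L_k)},
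\]
and the strong law of large numbers applies.

For the second inequality take $\lambda>\lambda_{\sigma(z)}$, so that $j'(\lambda)<\sigma(z)$. For small $\epsilon>0$ there is a cube $Q\subset[-1,1]^m$ centred at $z$ on which $\sigma>j'(\lambda)+\epsilon$. Given $y$, let $Y_i$ be independent with densities $\rho_{y_i,\lambda}$. Let $\nu$ be the product of the law of $(Y_1,\dots,Y_k)$ and the uniform distribution on $Q$. Then $\nu$ is log-concave with mean $(y,z)$.

Under $\nu$, the sums $\sum_iY_i^2$ and $\sum_i\log(2\rho_{y_i,\lambda}(Y_i))$ have variance at most $k$. Their means are, for almost every sequence $(y_i)$,
\[
\sum_{i=1}^k\partial_\lambda J_\lambda(y_i)=kj'(\lambda)+o(k),\qquad\sum_{i=1}^k(J_\lambda-\lambda\partial_\lambda J_\lambda)(y_i)=k\bigl(j(\lambda)-\lambda j'(\lambda)\bigr)+o(k).
\]
By Chebyshev's inequality, $\nu$ gives mass $1-o(1)$ to the set of points of $L_k$ at which its density is at most $2^{-k}e^{k(j(\lambda)-\lambda j'(\lambda)+\epsilon)}$. Every half-space $H$ containing $(y,z)$ has $\nu(H)\ge1/e$. Therefore, uniformly in $H$,
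\[
\mu(H)\ge\frac{\vol_{k+m}(H\cap L_k)}{2^{k+m}}\ge\bigl(1/e-o(1)\bigr)\,2^{-m}e^{-k(j(\lambda)-\lambda j'(\lambda)+\epsilon)}.
\]
Now let $\epsilon\downarrow0$ and then $\lambda\downarrow\lambda_{\sigma(z)}$ along sequences. Since $j(\lambda)-\lambda j'(\lambda)\to R(\sigma(z))$, this proves \eqref{eq:two}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:shapes}]
(a) The depth is the infimum, over unit vectors $w$, of the log-concave functions $x\mapsto\mu(\{y:\ip w{y-x}\ge0\})$. So $q$ is log-concave, and by the Brunn--Minkowski inequality so is $G_\mu$. By \eqref{eq:VG} and right-continuity, $F$ inherits this property.

Choose continuity points $u<u'$ with $F(u')-F(u)>1/2$. Theorem \ref{thm:anti} gives $1/2\le C(1+(u'-u)b_d)/\sqrt d$ for large $d$. Hence $\liminf b_d/\sqrt d>0$.

The upper bound is essentially contained in \cite{Paf}. If $\mu$ is uniform, then $q^{1/d}$ is concave on $K$, by the Brunn--Minkowski inequality. Hence $(1-e^{-s})K+e^{-s}K_{[\delta]}\subset K_{[e^{-sd}\delta]}$ for $s\ge0$, and so $G_\mu(t+sd)\ge G_\mu(t)^{e^{-s}}$. Suppose that $b_d/d\to\infty$ along a subsequence. Then $F(u)>0$ forces $F(u')=1$ for all continuity points $u<u'$, and $F$ is degenerate, a contradiction.

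(b) For $s>0$ put $\psi(s)\coloneqq\inf\{u:F(u)\ge e^{-s}\}$. This function is finite and non-increasing, and it is convex because $F$ is log-concave. It maps the standard exponential distribution to $F$. The function
\[
\phi_m(z)\coloneqq\psi\bigl(1/m+m(1-\norm z_\infty)\bigr),\qquad z\in[-1,1]^m,
\]
is even, continuous and convex. For $\zeta$ uniform in $[-1,1]^m$, the variable $m(1-\norm\zeta_\infty)$ is asymptotically standard exponential. So $\phi_m(\zeta)$ converges in distribution to $F$ as $m\to\infty$.

Let $\sigma_0\coloneqq j'(1)>1/3$, so that $R'(\sigma_0)=-1$. Fix $m$, and fix $\epsilon>0$ so small that $\sigma\coloneqq\sigma_0-\epsilon\phi_m>1/3$. With $k\coloneqq\lfloor b_d/\epsilon\rfloor=o(d)$ consider, for large $d$, the body
\[
K\coloneqq L_k\times[-1,1]^{d-k-m}.
\]
Let $q_1,q_2$ and $\Lambda_1^*,\Lambda_2^*$ refer to the two factors. The Cram\'er transform is additive over products. Also $q\ge q_1q_2$, because a half-space containing $(x_1,x_2)$ contains a product of half-spaces containing $x_1$ and $x_2$. Thus
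\[
\Lambda^*_1+\Lambda^*_2\le-\log q\le-\log q_1-\log q_2.
\]
By \eqref{eq:cube}, the second term on either side is $\alpha(d-k-m)+o(b_d)$ in probability. Put $a_d\coloneqq kR(\sigma_0)+\alpha(d-k-m)$. Lemma \ref{lem:example} shows that, in distribution,
\begin{equation}\label{eq:approx}
\frac{-\log q(U)-a_d}{b_d}\longrightarrow\frac{R(\sigma_0-\epsilon\phi_m(\zeta))-R(\sigma_0)}\epsilon.
\end{equation}
The right-hand side tends to $\phi_m(\zeta)$ as $\epsilon\to0$. So for each $i\ge1$ we can choose $m$, then $\epsilon$, and then $d_i>d_{i-1}$, such that the law of the left-hand side of \eqref{eq:approx} is within L\'evy distance $1/i$ of $F$ for all $d\ge d_i$. Using the $i$-th construction for $d_i\le d<d_{i+1}$, we obtain the required bodies by \eqref{eq:VG}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nosharp}]
Apply Lemma \ref{lem:example} with $m=1$, $k=d-1$ and $\sigma(z)=1-\frac23z^2$. Since $j'(0)<1$, the variable $T\coloneqq R(1-\frac23\zeta^2)$ has an atom at $\alpha$. It has no other atoms, and it is unbounded because $R(\sigma)\to\infty$ as $\sigma\downarrow1/3$. By \eqref{eq:VG},
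\[
\V_\mu(e^{ud})\to\P(T\le u)\in(0,1)\qquad\text{for every }u>\alpha.
\]
If $\Var\Lambda^*(U)/(\E\Lambda^*(U))^2$ tended to zero along a subsequence, then $\Lambda^*(U)/\E\Lambda^*(U)$ would tend to $1$ in probability along it. This is incompatible with the convergence of $\Lambda^*(U)/d$ to the non-degenerate variable $T$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:other}]
The first bound is trivial for $k=1$. For $k\ge2$, the measure $\mu_E$ is log-concave with support $\pi_EK$, and $\pi_E\poly$ is the random polytope that it generates. Apply Theorem \ref{thm:main} in $E$ with $\delta=k/n$, and integrate over $E$. The second bound follows from Efron's identity $\E f_0(\poly)/n=1-\V_\mu(n-1)$ and Theorem \ref{thm:main}, applied with $n-1$ points and $\delta=d/n$.
\end{proof}

\section*{Appendix: The rate of convergence for beta polytopes}

\begin{proof}[Proof of Proposition \ref{prop:beta}]
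Put $z\coloneqq\beta+(d+1)/2\ge d/3$. The one-dimensional marginals of the beta distribution have density $2z\,\mathrm c_z(1-s^2)^{z-1}$, where $\mathrm c_z\coloneqq\Gamma(z+1/2)/(2\sqrt\pi\,\Gamma(z+1))\ge c/\sqrt z$. By rotational invariance, $q(x)$ is the integral of this density over $[h,1]$, where $h=\norm x<1$. The substitution $s^2=h^2+(1-h^2)t$, also used in \cite{BKT}, gives
\[
\frac{q(x)}{(1-h^2)^z}=z\,\mathrm c_z\int_0^1\frac{(1-t)^{z-1}}{\sqrt{h^2+(1-h^2)t}}\de t.
\]
The right-hand side decreases in $h$ from $1/2$ to $\mathrm c_z$. With $\omega(x)\coloneqq-\log(1-\norm x^2)$ we thus have $\mathrm c_ze^{-z\omega}\le q\le e^{-z\omega}$. The variable $\omega(U)$ has distribution function $(1-e^{-s})^{d/2}$, and its density is at most $1$.

Let $D\coloneqq\{z\omega\le\log n\}$. By \eqref{eq:HLO}, a point $x$ lies in $P^\beta_{n,d}\triangle D$ with probability at most $1/d$, unless $z\omega(x)-\log n$ lies between $-\log(3d/\mathrm c_z)$ and $\log d$. Hence
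\[
\frac{\E\vol_d(P^\beta_{n,d}\triangle D)}{\kappa_d}\le\frac1d+\frac{\log(3d^2/\mathrm c_z)}z\le C\,\frac{\log d}d.
\]
Put $H(s)\coloneqq\exp(-\frac d2e^{-s})$. Then $\vol_d(D)/\kappa_d=(1-n^{-1/z})^{d/2}$ differs from $H(z^{-1}\log n)$ by at most $C/d$. With $y=\frac d2e^{-s}$ we have $sH'(s)=ye^{-y}\log\frac d{2y}\le C\log d$ for $s\ge0$. Replacing $z$ by $z-1/2=d/2+\beta$ therefore changes $H(z^{-1}\log n)$ by at most $C(\log d)/d$. This proves the upper bound.

For the lower bound, fix $\beta$ and take $n=\lceil(d/2)^{d/2+\beta}\rceil$. The exponential in the statement is then $e^{-1}+O(1/d)$, while $\frac d2n^{-1/z}=1+(1+o(1))(\log d)/d$. By \eqref{eq:HLO},
\[
\frac{\E\vol_d(P^\beta_{n,d})}{\kappa_d}\le\E\min\{1,ne^{-z\omega(U)}\}\le H(z^{-1}\log n)+\frac1z=e^{-1}-(e^{-1}+o(1))\frac{\log d}d.\qedhere
\]
\end{proof}

\end{document}
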